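\documentclass[aps,prl,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,braket}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{N00N states of any photon number from a layered semiconductor with a three-color pump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A crystal with threefold symmetry emits two-photon polarization N00N states directly, but its multiphoton emission under a single-color pump does not have N00N form. Here we show theoretically that an unpatterned 3R-MoS$_2$ flake emits an exact $N$-photon polarization N00N state, for every even $N$, when it is pumped with three circularly polarized colors. The photons leave in one beam and are postselected in $N$ frequency channels, with no seed, herald photons, or interferometer. A symmetry that combines a time shift with a polarization rotation forbids every term of mixed helicity, at any gain and crystal thickness. Three colors are the minimum: at lowest order, no $\chi^{(2)}$ crystal produces such a state with $N\geq4$ from two. We also obtain the $N$-photon fringe visibility in closed form, including multipair emission, loss, and background light. The photon number is thus selected by the frequency of one pump line, while the source itself stays the same.
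\end{abstract}

\maketitle

\noindent An $N$-photon N00N state accumulates phase $N$ times faster than a single photon and reaches the Heisenberg limit of interferometry~\cite{Bollinger,Dowling}. For $N>2$, such states are usually assembled from spontaneous parametric down-conversion (SPDC) with additional optics~\cite{Mitchell,Walther}. Mixing squeezed vacuum with a laser beam works for every $N$, but is approximate for $N>3$, with a fidelity that tends to 94.3\%~\cite{Hofmann,Afek}. Exact states can be heralded in multiport circuits~\cite{Armezzani,Mahmoudi}, although a circuit fed only by squeezed vacuum must then spend at least $N-2$ photons as heralds~\cite{Mahmoudi}. Heralds can be avoided if the photons occupy separate channels. Entanglement by path identity produces this Greenberger-Horne-Zeilinger (GHZ) form of the state from $N$ coherently pumped crystals whose output paths overlap in a ring~\cite{KrennPath,KrennGraph}. In these exact schemes, the apparatus grows with $N$.

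For two photons, a single layered crystal is enough. Thin flakes of 3R-MoS$_2$ generate polarization entanglement through their $C_{3v}$ symmetry alone~\cite{Weissflog}, and periodic poling raises the rate while preserving the state~\cite{Trovatello,Braun}. Bajo \textit{et al.}~\cite{Bajo} recently showed that the collinear emission is a two-photon N00N state whose basis follows the pump polarization. For $N=2n$ photons, they predicted Holland-Burnett states~\cite{Holland}. In the basis of the two-photon state, these have N00N fidelity $2\binom{2n}{n}/4^n$, which is $3/4$ for four photons, $5/8$ for six, and vanishes for large $N$. Can the same crystal emit a N00N state with more than two photons?

Here, we show that it can, and that only the pump has to change. For every even $N$, a pump with three colors produces
\begin{equation}
\ket{\Psi_N}=\frac{1}{\sqrt2}\left(\ket{R}^{\otimes N}+e^{i\phi_0}\ket{L}^{\otimes N}\right)
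\label{eq:target}
\end{equation}
in one spatial mode, conditioned on one photon in each of $N$ frequency channels. The labels $R$ and $L$ denote the two circular polarizations. Odd photon numbers follow by measuring one photon in a linear basis. We then prove that two colors cannot do this and solve the noisy source exactly. Full derivations are in the Supplemental Material (SM).

The construction joins three known ideas: the ring of pair sources of Refs.~\cite{KrennPath,KrennGraph}, the use of pump frequencies to connect the modes of a frequency comb~\cite{Menicucci,Chen}, and the dynamical symmetries that govern harmonic generation~\cite{Alon,Neufeld}. Four-photon interference between frequency channels has been observed from one waveguide~\cite{Bell}, and frequency-bin GHZ sources based on microring circuits have been proposed~\cite{Banic}. To our knowledge, it has not been shown before that one crystal and a fixed number of pump colors suffice for all $N$.\\

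To see how the state arises, consider paraxial propagation along the optic axis. In the circular basis, the in-plane $\chi^{(2)}$ tensor allows only two processes~\cite{Simon,Braun},
\begin{equation}
L_{\rm pump}\rightarrow RR,\qquad R_{\rm pump}\rightarrow LL .
\label{eq:rule}
\end{equation}
The two helicities are therefore generated independently, and each can be given its own pump spectrum. We define signal channels $a_j$ at frequencies $\omega_a+j\Delta$ and idler channels $b_k$ at $\omega_b-k\Delta$, where $(\omega_a-\omega_b)/\Delta$ is not an integer. A pump line at $\Omega_q=\omega_a+\omega_b+q\Delta$ creates pairs in the channels with $j-k=q$. Because phase matching is relaxed in a thin flake, one line drives all of these pairs at once.

For $N=2n$, we use an $L$-polarized line at $\Omega_0$ and two $R$-polarized lines at $\Omega_1$ and $\Omega_{1-n}$. For a spectrally flat response, the pair-creation operator is
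\begin{equation}
\begin{aligned}
\hat K=\sum_j\Big(&g_0\,\hat a^\dagger_{j,R}\hat b^\dagger_{j,R}
+g_1\,\hat a^\dagger_{j+1,L}\hat b^\dagger_{j,L}\\
&+g_2\,\hat a^\dagger_{j,L}\hat b^\dagger_{j+n-1,L}\Big),
\end{aligned}
\label{eq:K}
\end{equation}
where $g_0$, $g_1$, and $g_2$ are proportional to the three pump amplitudes. We accept the events with one photon in each of $a_0,\dots,a_{n-1}$ and $b_0,\dots,b_{n-1}$. The first two colors link these channels into a chain of alternating helicity. The third color connects only the two ends, closing the ring
\begin{equation}
a_0\overset{R}{-}b_0\overset{L}{-}a_1\overset{R}{-}b_1\overset{L}{-}\cdots\overset{R}{-}b_{n-1}\overset{L}{-}a_0 .
\label{eq:ring}
\end{equation}
A set of $n$ pairs fills the ring only if it uses all $R$ links or all $L$ links. At lowest order, the accepted state is thus
\begin{equation}
g_0^{\,n}\ket{R}^{\otimes N}+g_1^{\,n-1}g_2\ket{L}^{\otimes N},
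\label{eq:lowest}
\end{equation}
which is Eq.~\eqref{eq:target} when the three couplings have equal magnitude. For $n=1$, the line at $\Omega_1$ can be dropped and the other two merge into a linearly polarized pump, which gives the nondegenerate form of the state of Ref.~\cite{Bajo}.

The absence of mixed terms is enforced by a symmetry. Delaying the pump by $2\pi/(n\Delta)$ is equivalent, up to an overall phase, to rotating its polarization by $\pi/n$. Every emitted configuration then obeys
\begin{equation}
\sum_{\rm signals}j-\sum_{\rm idlers}k\equiv\frac{N_L}{2}\pmod n ,
\label{eq:selection}
\end{equation}
where $N_L$ is the number of $L$ photons, which is shared equally between signals and idlers. When the $N$ accepted photons are the only ones emitted, the left side vanishes, so $N_L$ is $0$ or $N$. This holds to all orders in the gain, and for any thickness, dispersion, or poling pattern. Such effects change only the two surviving amplitudes, which can be balanced by attenuating one pump helicity.

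The pump also controls the phase. Rotating its polarization by $\theta$ rotates the emitted state by $-\theta/2$, as in the two-photon case~\cite{Bajo}, and shifts $\phi_0$ by $-N\theta$. A common phase or delay of the three lines cancels from Eq.~\eqref{eq:lowest}, so they can be cut from one laser pulse without stabilizing its carrier phase or timing.

Although its photons have different frequencies, Eq.~\eqref{eq:target} is the same spin-$N/2$ polarization state as $(\ket{N,0}+e^{i\phi_0}\ket{0,N})_{R,L}/\sqrt2$. The two give identical counts behind achromatic wave plates and a polarizing beam splitter. The channels need to be separated only at the detectors, where no phase stability is required.

Could a simpler pump work? With two colors, energy conservation links the frequencies into chains that never close. Any set of detected frequencies then determines which pairs were created, and the lowest-order state is a product of two-photon creation operators. We prove in the SM that such a product is never a N00N state for $N\geq4$. This holds for any $\chi^{(2)}$ tensor, any pump polarizations, and any distribution of the photons over frequencies. With one photon per channel, the fidelity is at most $1/2$. The same proof shows that no pump, however many colors it has, places such a state at a single frequency. Both the third color and the use of several channels are therefore necessary for direct generation at lowest order.

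In practice, photons are lost, the flake luminesces, and the channels outside the ring are not monitored. The symmetry makes this problem exactly solvable. At any gain, the state of the monitored modes is a product of $N$ two-mode Gaussian states, one for each link of Eq.~\eqref{eq:ring}. For single-mode channels and number-resolving detectors, the accepted populations are those of an Ising ring, and the only coherence is the one between $\ket R^{\otimes N}$ and $\ket L^{\otimes N}$. A relative phase $\phi$ between $R$ and $L$ therefore produces a pure $N$-fold fringe in the parity of the number of vertically polarized photons. For a balanced ring with identical links of each helicity, its visibility $V$ and the fidelity $F$ satisfy
\begin{equation}
F\geq V=\frac{1}{\cosh N\lambda},\qquad
\sinh\lambda=\frac{\epsilon_R+\epsilon_L}{2}.
\label{eq:visibility}
\end{equation}
Here $\epsilon_\sigma=[\nu_\sigma(1+\nu_\sigma)-|c_\sigma|^2]/|c_\sigma|$, where $\nu_\sigma$ is the detected mean photon number per mode and $c_\sigma=\langle\hat a\hat b\rangle$ is the pair correlation on a link of helicity $\sigma$.

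For a flat response, a small pair probability $p$ per link, a transmission $\eta$, and no background, $\sinh\lambda=(3/2-\eta)\sqrt p+O(p^{3/2})$. Unit fidelity is thus approached at any nonzero transmission. Background light can be included through the coincidence-to-accidental ratio per mode, $\mathrm{CAR}=1+|c_\sigma|^2/\nu_\sigma^2$. If both helicities have a ratio of at least $\mathrm{CAR}\geq2$, then
\begin{equation}
F\geq V\geq\frac{1}{\cosh\!\left(N/\sqrt{\mathrm{CAR}-1}\right)} .
\label{eq:CAR}
\end{equation}
A ratio of $10^3$ gives $V>95\%$ for ten photons, far above the threshold $1/\sqrt N$ for postselected phase supersensitivity~\cite{Resch}.

Finally, we consider bandwidth and brightness. As in other multipair interference experiments, single-mode channels require a pulsed pump and filters narrower than each pump line. At lowest order, Gaussian filters with one third of the pump linewidth reduce the visibility by less than $0.26\%$ per pair. The generation probability is $2p^{N/2}$, of the same order as for the Holland-Burnett states of Ref.~\cite{Bajo}. By comparison, heralding a single-frequency state from squeezed vacuum requires $N-1$ pairs~\cite{Mahmoudi}. Additional lines would help little. At a fixed peak amplitude per helicity, three colors come within a factor $(eN/2)^2$ of the highest lowest-order probability that any pump on the same frequency grid can give.

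In conclusion, the crystal that emits two-photon N00N states can emit them for every even photon number, and three pump colors are necessary and sufficient. The states are postselected, they form a small fraction of all multipair events, and the results reported here are theoretical. Bare flakes are still far too dim for multiphoton experiments. Since Eq.~\eqref{eq:selection} does not depend on thickness, however, it carries over to poled stacks~\cite{Trovatello,Braun} and to planar cavities that preserve the in-plane isotropy. Improvements in the brightness of these devices would then apply directly to N00N states of any size.\\

\noindent\textit{Data availability}---All results are analytical, and no data were generated.

\clearpage
\onecolumngrid
\setcounter{secnumdepth}{2}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\large\bfseries Supplemental Material}
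\end{center}

\section{Hamiltonian derivation of the $N$-photon N00N state}
\label{sec:state}

This section starts from the $C_{3v}$ tensor, introduces the frequency channels, and identifies the conserved quantities of the three-color interaction. Its result is that, for $N=2n$ and at any gain, the component of the output with one photon in each ring channel and none elsewhere is
\begin{equation}
\boxed{A_R\ket R^{\otimes N}+A_L\ket L^{\otimes N},}
\label{eq:Sresult}
\end{equation}
with amplitudes that can be balanced by the pump. We assume an undepleted classical pump, paraxial propagation along the optic axis, and the in-plane tensor of Ref.~\cite{Bajo}. We take $n\geq2$ throughout.

\subsection{The tensor in the circular basis}

With $\chi^{(2)}_{xxx}=-\chi^{(2)}_{xyy}=-\chi^{(2)}_{yxy}=-\chi^{(2)}_{yyx}=\chi$, the pair-creation part of the interaction is
\begin{equation}
\hat H^{(+)}\propto\chi\left[E_x\left(\hat a_x^\dagger\hat b_x^\dagger-\hat a_y^\dagger\hat b_y^\dagger\right)
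-E_y\left(\hat a_x^\dagger\hat b_y^\dagger+\hat a_y^\dagger\hat b_x^\dagger\right)\right].
\end{equation}
Define $\mathbf e_{R,L}=(\mathbf x\pm i\mathbf y)/\sqrt2$ about the fixed crystal axis, write the pump as $E_R\mathbf e_R+E_L\mathbf e_L$, and let $\hat a^\dagger_{R,L}=(\hat a_x^\dagger\pm i\hat a_y^\dagger)/\sqrt2$, and likewise for $\hat b$. The first bracket equals $\hat a_R^\dagger\hat b_R^\dagger+\hat a_L^\dagger\hat b_L^\dagger$ and the second equals $-i(\hat a_R^\dagger\hat b_R^\dagger-\hat a_L^\dagger\hat b_L^\dagger)$. Since $E_x\pm iE_y=\sqrt2E_{L,R}$,
\begin{equation}
\hat H^{(+)}\propto\sqrt2\,\chi\left(E_L\,\hat a_R^\dagger\hat b_R^\dagger+E_R\,\hat a_L^\dagger\hat b_L^\dagger\right),
\end{equation}
which is Eq.~\eqref{eq:rule}.

\subsection{Frequency channels}

A pump photon at $\Omega_q$ that creates a photon at $\omega_a+j\Delta$ creates its partner at $\omega_b-(j-q)\Delta$. The two sets of channels are therefore closed under the interaction. They are disjoint because $(\omega_a-\omega_b)/\Delta$ is not an integer. We assume that all linewidths are small compared with the separation between channels.

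For a finite band of channels, the evolution along a parameter $\zeta$ (time or depth) is generated by $\hat K(\zeta)-\hat K^\dagger(\zeta)$, with
\begin{equation}
\hat K(\zeta)=\sum_{\sigma=R,L}\sum_{j,k}G^\sigma_{jk}(\zeta)\,\hat a^\dagger_{j\sigma}\hat b^\dagger_{k\sigma},
\qquad
G^R_{jk}=\kappa_{jk}(\zeta)E_{L,j-k},\qquad
G^L_{jk}=\kappa_{jk}(\zeta)E_{R,j-k}.
\label{eq:SK}
\end{equation}
Here $E_{\sigma,q}$ is the pump amplitude at $\Omega_q$. The functions $\kappa_{jk}(\zeta)$ are arbitrary and contain the dispersion, phase mismatch, poling, and field enhancement. Linear propagation and reflection conserve both the channel and $\sigma$, because the medium is static and isotropic in the plane. A flat response means constant $\kappa$, which gives Eq.~\eqref{eq:K}.

The three-color pump has only $E_{L,0}$, $E_{R,1}$, and $E_{R,1-n}$ nonzero. It therefore satisfies
\begin{equation}
G^R_{jk}=0\ \text{ unless }\ j-k\equiv0,\qquad
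G^L_{jk}=0\ \text{ unless }\ j-k\equiv1\pmod n .
\label{eq:Ssupport}
\end{equation}

\subsection{Conserved quantities and selection rule}

Define
\begin{equation}
\hat D_\sigma=\sum_j\left(\hat a^\dagger_{j\sigma}\hat a_{j\sigma}-\hat b^\dagger_{j\sigma}\hat b_{j\sigma}\right),
\qquad
\hat C=\sum_{j,\sigma}j\left(\hat a^\dagger_{j\sigma}\hat a_{j\sigma}-\hat b^\dagger_{j\sigma}\hat b_{j\sigma}\right)-\sum_j\hat a^\dagger_{jL}\hat a_{jL}.
\end{equation}
Creating a pair leaves $\hat D_R$ and $\hat D_L$ unchanged. It changes $\hat C$ by $j-k$ for an $R$ pair and by $j-k-1$ for an $L$ pair. Both changes are multiples of $n$ by Eq.~\eqref{eq:Ssupport}. Hence $\hat D_R$, $\hat D_L$, and $\hat W=e^{2\pi i\hat C/n}$ commute with the generator at every $\zeta$, and so with the full ordered evolution. The vacuum input gives
\begin{equation}
\boxed{\hat D_R\ket{\psi_{\rm out}}=\hat D_L\ket{\psi_{\rm out}}=0,\qquad \hat W\ket{\psi_{\rm out}}=\ket{\psi_{\rm out}},}
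\label{eq:Scharges}
\end{equation}
which is Eq.~\eqref{eq:selection}. The argument is unchanged if each channel carries further labels, such as a transverse mode, a temporal mode, or a direction of propagation.

Consider a configuration with one photon in each of $a_0,\dots,a_{n-1},b_0,\dots,b_{n-1}$ and none elsewhere, and let $\ell$ of its signal photons be $L$. Then $C=-\ell$, so $W=1$ requires $\ell=0$ or $\ell=n$. The condition $D_L=0$ requires that $\ell$ of the idlers are also $L$. This proves Eq.~\eqref{eq:Sresult}.

\subsection{Amplitudes, balance, and pump rotation}

With one mode per channel and helicity, the output is a squeezed vacuum,
\begin{equation}
\ket{\psi_{\rm out}}=\mathcal N\exp\Big(\sum_{\sigma,j,k}Z^\sigma_{jk}\,\hat a^\dagger_{j\sigma}\hat b^\dagger_{k\sigma}\Big)\ket0 .
\end{equation}
Applying Eq.~\eqref{eq:Scharges} to its two-photon component shows that $Z^\sigma$ also obeys Eq.~\eqref{eq:Ssupport}. For $0\leq j,k\leq n-1$, only the links of the ring remain, and
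\begin{equation}
A_R=\mathcal N\prod_{j=0}^{n-1}Z^R_{jj},\qquad
A_L=\mathcal N\,Z^L_{0,n-1}\prod_{j=0}^{n-2}Z^L_{j+1,j}.
\end{equation}
At lowest order, $\mathcal N=1$ and $Z^\sigma=\int G^\sigma d\zeta$, which gives Eq.~\eqref{eq:lowest}. Both amplitudes are thus nonzero for a weak pump, provided that every link has $\int\kappa_{jk}\,d\zeta\neq0$.

The matrix $Z^R$ depends only on $E_L$, and $Z^L$ only on $E_R$. Each is continuous in its pump and vanishes with it. Whenever both amplitudes are nonzero, attenuating the pump helicity that drives the larger one therefore reaches $|A_R|=|A_L|$, by the intermediate value theorem.

Rotating the pump by $\theta$ multiplies $E_L$ by $e^{i\theta}$ and $E_R$ by $e^{-i\theta}$. These phases can be absorbed by multiplying all $R$ creation operators by $e^{i\theta/2}$ and all $L$ creation operators by $e^{-i\theta/2}$. This is a rotation of the output by $-\theta/2$, and it changes $\arg(A_L/A_R)$ by $-N\theta$.

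\section{Minimum number of pump colors}

Let a pump with at most two frequencies, $\Omega'$ and $\Omega''$, and arbitrary polarizations drive a crystal with an arbitrary $\chi^{(2)}$ tensor. We collect one spatial mode and select $m_j\geq1$ photons at each of the distinct frequencies $\omega_1,\dots,\omega_d$, with $\sum_jm_j=N=2n\geq4$. For each frequency, choose any two orthogonal polarizations and treat their creation operators $u_j,v_j$ as commuting variables. A N00N state, balanced or not, corresponds to the polynomial
\begin{equation}
T=A\prod_ju_j^{m_j}+B\prod_jv_j^{m_j},\qquad AB\neq0 .
\end{equation}
We show that the lowest-order emission, in which exactly $n$ pairs are created, never has this form.

\subsection{Two colors determine the pairing}

Call $e=\{j,l\}$ a link if $\omega_j+\omega_l$ is a pump frequency, allowing $j=l$. Each link carries a quadratic polynomial $Q_e$ that creates one photon at $\omega_j$ and one at $\omega_l$. The selected state is the sum of $\prod_eQ_e^{k_e}/k_e!$ over all multiplicities $\{k_e\}$ that reproduce the occupations $m_j$.

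There is at most one such set of multiplicities. Suppose that $\{k_e\}$ and $\{k'_e\}$ are two, and let $S$ be the nonempty set of frequencies touched by a link with $k_e\neq k'_e$. Each frequency lies on at most one link of each color. Since both sets give the same occupation at that frequency, they cannot differ on exactly one of its links. Every frequency in $S$ therefore has links of both colors on which they differ. This is already impossible for one color. For two colors, it means that $S$ is closed under $\omega\mapsto\Omega'-\omega$ and $\omega\mapsto\Omega''-\omega$, and hence under a translation by $\Omega'-\Omega''\neq0$. No finite nonempty set has this property.

The selected state is therefore zero or proportional to a single product,
\begin{equation}
P=\prod_eQ_e^{k_e},\qquad\sum_ek_e=n\geq2 .
\end{equation}

\subsection{The product is not a N00N state}

Suppose that $P\propto T$, and let $Q_e$ be one of its factors. If $Q_e$ did not involve the frequency $\omega_j$, it would divide the coefficients of both $u_j^{m_j}$ and $v_j^{m_j}$ in $T$. These are monomials with no common factor, which is a contradiction.

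Every factor thus involves all $d$ frequencies. Either $d=1$ and $e=\{1,1\}$, or $d=2$ and $e=\{1,2\}$. In both cases only one link is available, so $T\propto Q_e^n$. Because $n\geq2$, $Q_e$ then divides both
\begin{equation}
u_1\frac{\partial T}{\partial u_1}=m_1A\prod_ju_j^{m_j}
\qquad\text{and}\qquad
v_1\frac{\partial T}{\partial v_1}=m_1B\prod_jv_j^{m_j}.
\end{equation}
These again have no common factor, which completes the proof. A repeated-factor argument of this kind also underlies the herald bound of Ref.~\cite{Mahmoudi}.

For $d=1$, only the pump line at $2\omega_1$ contributes, so the conclusion holds for any number of colors. If all $m_j=1$, then $P$ is a product state across the cut between one pair and the remaining photons. Equation~\eqref{eq:target} has two Schmidt weights $1/2$ across this cut, so the fidelity is at most $1/2$.

\section{Multipair emission, loss, and background}

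We now monitor only the $N$ ring channels, with one detected mode per channel and helicity. Loss is independent of polarization and includes the detector efficiency. The background is unpolarized thermal noise that is independent between modes. An event is accepted if each channel registers exactly one photon. The trade-off between gain and fidelity for a four-crystal ring with threshold detectors has been computed in Ref.~\cite{Ruiz}. Here we obtain a closed form for all $N$ with number-resolving detectors.

\subsection{Factorization into links}

The state of the $2N$ monitored modes is Gaussian with zero mean. By Eq.~\eqref{eq:Scharges}, its second moments are invariant under $e^{i\alpha\hat D_R}$, $e^{i\alpha\hat D_L}$, and $\hat W$. The first two symmetries leave only
\begin{equation}
\langle\hat a^\dagger_{j\sigma}\hat a_{k\sigma}\rangle,\qquad
\langle\hat b^\dagger_{j\sigma}\hat b_{k\sigma}\rangle,\qquad
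\langle\hat a_{j\sigma}\hat b_{k\sigma}\rangle
\end{equation}
and their conjugates. Invariance under $\hat W$ requires $j\equiv k$ in the first two moments, and hence $j=k$. In the third, it requires that $(j,k)$ is a link of helicity $\sigma$.

Each mode belongs to exactly one link, so the covariance matrix is block diagonal and
\begin{equation}
\rho=\bigotimes_e\rho_e .
\end{equation}
Loss and background act on each mode separately and preserve this form.

\subsection{State of one link}

Let a link have detected moments $\nu_a=\langle\hat a^\dagger\hat a\rangle$, $\nu_b=\langle\hat b^\dagger\hat b\rangle$, and $c=\langle\hat a\hat b\rangle$, and set $M=(1+\nu_a)(1+\nu_b)-|c|^2$. Its Husimi function is a Gaussian in $(\alpha,\beta^*)$ with covariance $\left(\begin{smallmatrix}1+\nu_a&c\\c^*&1+\nu_b\end{smallmatrix}\right)$. Inverting this matrix gives the generating function of the Fock matrix elements~\cite{Dodonov},
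\begin{equation}
e^{|\alpha|^2+|\beta|^2}\bra{\alpha,\beta}\rho_e\ket{\alpha,\beta}
=\frac1M\exp\left(w_a|\alpha|^2+w_b|\beta|^2+z\alpha^*\beta^*+z^*\alpha\beta\right),
\end{equation}
where
\begin{equation}
w_a=\frac{\nu_a(1+\nu_b)-|c|^2}{M},\qquad
w_b=\frac{\nu_b(1+\nu_a)-|c|^2}{M},\qquad
z=\frac cM .
\end{equation}
Restricted to at most one photon per mode, the state is therefore
\begin{equation}
M\rho_e=\ket{00}\!\bra{00}+w_a\ket{10}\!\bra{10}+w_b\ket{01}\!\bra{01}
+\left(|z|^2+w_aw_b\right)\ket{11}\!\bra{11}
+z\ket{11}\!\bra{00}+z^*\ket{00}\!\bra{11}.
\label{eq:Slink}
\end{equation}
In particular, $w_a,w_b\geq0$.

\subsection{Accepted state and fringe visibility}

An accepted basis state assigns a helicity to each channel, which places its photon on one of the two adjacent links. We omit the common factor $\prod_eM_e^{-1}$.

Consider first the coherences. If two assignments differ at a channel, the occupations of both adjacent links differ. By Eq.~\eqref{eq:Slink}, each of these links must then be full in one assignment and empty in the other. The neighboring channels therefore share the helicity of the first channel, and they also differ between the assignments. Continuing around the ring shows that the only coherence is
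\begin{equation}
\bra{R}^{\otimes N}\rho\ket{L}^{\otimes N}=\prod_{e\in R}z_e\prod_{e\in L}z_e^* .
\end{equation}

The populations are products of nearest-neighbor weights. In the order of Eq.~\eqref{eq:ring}, with rows and columns labeled $(R,L)$, the transfer matrices of the two kinds of link are
\begin{equation}
T^R=\begin{pmatrix}|z|^2+w_aw_b&w_a\\w_b&1\end{pmatrix},\qquad
T^L=\begin{pmatrix}1&w_a\\w_b&|z|^2+w_aw_b\end{pmatrix}.
\end{equation}
The total accepted weight is $\mathcal Z=\Tr\prod_{j=0}^{n-1}T^R_jT^L_j$.

The parity in the $H/V$ basis is the operator $(\ket R\!\bra L+\ket L\!\bra R)^{\otimes N}$. After a relative phase $\phi$ on $L$, its mean is $V\cos(N\phi+\phi_0)$, where $\phi_0$ is set by the phase of the coherence and
\begin{equation}
\boxed{V=\frac{2\prod_e|z_e|}{\Tr\prod_jT^R_jT^L_j}.}
\label{eq:Sgeneral}
\end{equation}
This holds at any gain, with any dispersion and any channel-dependent loss.

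The all-$R$ and all-$L$ weights obey $X_\sigma\geq\prod_{e\in\sigma}|z_e|^2$. The fidelity with Eq.~\eqref{eq:target} is therefore
\begin{equation}
F=\frac{X_R+X_L}{2\mathcal Z}+\frac V2\geq\frac{\sqrt{X_RX_L}}{\mathcal Z}+\frac V2\geq V .
\end{equation}
At the steepest point of the fringe, the parity has Fisher information $N^2V^2$ per accepted event. This exceeds the value $N$ for $N$ independent photons when $V>1/\sqrt N$.

\subsection{Uniform ring}

Suppose that all links of helicity $\sigma$ have $\nu_a=\nu_b=\nu_\sigma$ and the same $|c_\sigma|$, and that the pump is balanced so that $|z_R|=|z_L|=z$. Then $w_a/z=w_b/z=\epsilon_\sigma$, as defined below Eq.~\eqref{eq:visibility}. Direct multiplication gives
\begin{equation}
\det\frac{T^RT^L}{z^2}=1,\qquad
\Tr\frac{T^RT^L}{z^2}=2+(\epsilon_R+\epsilon_L)^2 .
\end{equation}
The eigenvalues of this matrix are $e^{\pm2\lambda}$ with $\sinh\lambda=(\epsilon_R+\epsilon_L)/2$. Hence $\mathcal Z=2z^N\cosh N\lambda$, and Eq.~\eqref{eq:Sgeneral} becomes Eq.~\eqref{eq:visibility}.

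If both links have a coincidence-to-accidental ratio of at least $\mathrm{CAR}\geq2$, then $|c_\sigma|\geq\nu_\sigma$ and
\begin{equation}
\epsilon_\sigma\leq\frac{\nu_\sigma}{|c_\sigma|}\leq\frac{1}{\sqrt{\mathrm{CAR}-1}} .
\end{equation}
Together with $\lambda\leq\sinh\lambda$, this proves Eq.~\eqref{eq:CAR}.

\subsection{Moments for a broadband flake}

A flat response over an unbounded band realizes the uniform ring when $|g_1|=|g_2|=\gamma$. The phases of the three couplings can be absorbed into the modes, so we take them to be positive. A Fourier transform in the channel index turns Eq.~\eqref{eq:K} into independent two-mode squeezers with gains
\begin{equation}
g_R(t)=g_0,\qquad g_L(t)=\gamma e^{it}\left(1+e^{-int}\right),\qquad0\leq t<2\pi .
\end{equation}
For either helicity, the moments before loss are
\begin{equation}
\langle\hat a_j^\dagger\hat a_j\rangle=\langle\hat b_k^\dagger\hat b_k\rangle=\int_0^{2\pi}\frac{dt}{2\pi}\sinh^2|g|,\qquad
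\langle\hat a_j\hat b_k\rangle=\int_0^{2\pi}\frac{dt}{2\pi}\,e^{-i(j-k)t}\,\frac{g\sinh2|g|}{2|g|}.
\end{equation}
Since $|g_L|=2\gamma|\cos(nt/2)|$ is even in $t$, the cases $j-k=1$ and $j-k=1-n$ give the same correlation. With transmission $\eta$ and background occupation $\nu_0$, we obtain
\begin{equation}
\nu_R=\eta\sinh^2g_0+\nu_0,\quad
c_R=\frac\eta2\sinh2g_0,\quad
\nu_L=\frac\eta2\left[I_0(4\gamma)-1\right]+\nu_0,\quad
c_L=\frac\eta2I_1(4\gamma),
\end{equation}
where $I_0$ and $I_1$ are modified Bessel functions.

The functions $z_R(g_0)$ and $z_L(\gamma)$ are odd and analytic, with the same nonzero slope at the origin. The balance condition therefore has a solution $g_0=\gamma+O(\gamma^3)$ at small gain. For $\nu_0=0$, expansion gives
\begin{equation}
\epsilon_R=(1-\eta)\gamma+O(\gamma^3),\qquad\epsilon_L=(2-\eta)\gamma+O(\gamma^3).
\end{equation}
With $p=\gamma^2$, this yields $\sinh\lambda=(3/2-\eta)\sqrt p+O(p^{3/2})$.

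\section{Spectral overlap and brightness}

Both results in this section are at lowest order in the gain and assume a flat response.

\subsection{Finite filter bandwidth}

Let the three pump lines have the same envelope $h$, and let all channels have the same filter $f$. Every link then carries the joint amplitude $\Phi(\xi,\xi')\propto f(\xi)f(\xi')h(\xi+\xi')$, where $\xi$ and $\xi'$ are detunings from the channel centers. Normalize $\Phi$, and let $\varrho(\xi_1,\xi_2)=\int\Phi(\xi_1,\xi')\Phi^*(\xi_2,\xi')\,d\xi'$ be the spectral state of one photon.

Mixed helicities remain forbidden, but the two branches pair the photons differently. With indices taken modulo $n$, their overlap is the trace of a cyclic shift~\cite{Ekert},
\begin{equation}
V=\int\prod_{j=0}^{n-1}\Phi(\xi_{j+1},\xi'_j)\,\Phi^*(\xi_j,\xi'_j)\,d\xi_j\,d\xi'_j=\Tr\varrho^{\,n}.
\end{equation}
For balanced amplitudes, this is the fringe visibility, and $F=(1+V)/2$.

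For $f=e^{-\xi^2/2\delta_f^2}$ and $h=e^{-\xi^2/2\delta_p^2}$, Mehler's formula gives the eigenvalues of $\varrho$ as $(1-\mu)\mu^k$ with $k=0,1,\dots$~\cite{URen}. Thus
\begin{equation}
\frac{2\sqrt\mu}{1+\mu}=\frac{\delta_f^2}{\delta_f^2+\delta_p^2},\qquad
V=\frac{(1-\mu)^n}{1-\mu^n}\geq1-n\mu .
\end{equation}
For $\delta_f=\delta_p/3$, one finds $\mu=(10-\sqrt{99})^2<0.0026$. Narrow filters also reject the partners of some detected photons, which lowers the CAR that enters Eq.~\eqref{eq:CAR}.

\subsection{Comparison with an arbitrary pump}

Allow any number of lines on the grid $\Omega_q$, so that $G^\sigma_{jk}=g_{\sigma,j-k}$. The function $g_\sigma(t)=\sum_qg_{\sigma,q}e^{iqt}$ is proportional to the temporal envelope of the pump helicity that creates $\sigma$ pairs. We limit its peak by $|g_\sigma(t)|\leq\Gamma$.

The amplitude of $\ket\sigma^{\otimes N}$ is the permanent of the $n\times n$ block $B$ of $G^\sigma$. This permanent is the expectation value of $B^{\otimes n}$ in the normalized symmetrization of $\ket0\otimes\cdots\otimes\ket{n-1}$, so $|\per B|\leq\|B\|^n$~\cite{Gurvits}. Moreover, $\|B\|\leq\Gamma$, because $B$ is a block of the operator of multiplication by $g_\sigma(t)$. No such pump can therefore generate Eq.~\eqref{eq:target} with a probability above $2\Gamma^N$.

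Among three-color pumps, choose $g_1=(1-1/n)\Gamma$ and $g_2=\Gamma/n$, which respects the peak limit. Then
\begin{equation}
A_L=\frac{\Gamma^n}{n}\left(1-\frac1n\right)^{n-1}\geq\frac{\Gamma^n}{en},
\end{equation}
and $g_0=A_L^{1/n}\leq\Gamma$ balances the state. The resulting probability satisfies
\begin{equation}
\boxed{P_N\geq\frac{2\Gamma^N}{(eN/2)^2},}
\end{equation}
which is within a factor $(eN/2)^2$ of the upper bound.

\end{document}
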